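# Convergence of sewing conformal blocks without differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui and Zhang proved that the sewing of conformal blocks of a $C_2$-cofinite vertex operator algebra converges to a conformal block. Their theorem allows arbitrary genus, holomorphic families, and modules that are neither semisimple nor tensor products. We give a short proof of the full theorem. The estimates take place on the unsewn Riemann surfaces and use only Cauchy's inequalities, Montel's theorem and the identity theorem. The same proof gives the convergence of higher genus pseudo-$q$-traces.

## 1. Introduction

### Previous results

Sewing a conformal block produces a formal series in the sewing parameters. In genus zero its convergence is due to Tsuchiya–Kanie [TK], Huang [H2] and Huang–Lepowsky–Zhang [HLZ]. In genus one it is due to Zhu [Z], Miyamoto [M], Huang [H3] and Fiordalisi [F].

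In arbitrary genus, Tsuchiya–Ueno–Yamada [TUY] treated WZW models, and Damiolini–Gibney–Tarasca [DGT] proved a formal sewing theorem. Gui [G1] proved convergence for $C_2$-cofinite $V$ and tensor products of $V$-modules. The strongest result is that of Gui and Zhang [GZ, Theorem 4.9], which allows arbitrary grading-restricted generalized modules of tensor powers of $V$.

To my knowledge, the only existing proof in this generality is that of [GZ], which extends the method of [G1]. The monograph [G2] uses the same method, and recent applications such as [CC] quote the result. The method shows that the series solves a differential equation. It requires:

1. sheaves of vertex algebras on a family of nodal curves;
2. finite generation of the coinvariants of that family over a Stein base;
3. lifts of the vector fields $q_j\partial_{q_j}$ to the family;
4. projective structures on families, the computation of a Schwarzian correction term, and a proof that this term converges;
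5. a convergence theorem for formal solutions of regular singular systems with parameters.

### What is new

We prove [GZ, Theorem 4.9] at full strength, using none of these five ingredients and no lemma of [GZ] or [G1]. The geometric input is Serre duality on a single smooth compact Riemann surface. The algebraic consequence of $C_2$-cofiniteness that we need is proved in §3.

Here is the idea. Write the series as $\sum f_n(w)q^n$. Inserting one more vertex operator turns $f_n(w)$ into a meromorphic section $s_n(w)$ on the *unsewn* surface. The polar parts of $s_n$ at the sewing points consist of Laurent coefficients of earlier sections $s_m$. This lets us bound the largest term of any truncation of $\sum s_nq^n$ by the largest term of finitely many truncated series $\sum f_nq^n$. But one Laurent coefficient of $s_n$ is essentially $nf_n$. So the index of the largest term stays bounded, and the series converges.

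The other results of [GZ], on connections, Virasoro uniformization and local freeness, are neither used nor reproved.

### Credits

Lemma 1 is known in substance from the spanning sets of Buhl [B] and Miyamoto [M]. Our proof takes the associated graded viewpoint of Li [L] and Arakawa [A]. Identity (8) is the usual mechanism of formal sewing [TUY, DGT], and (9) is the usual source of the differential equation [Z]. Lemma 2 is a compactness argument in the style of the Cartan–Serre finiteness theorem. Following the index of the largest term is a classical device from Wiman–Valiron theory.

## 2. Definitions and statement

### Modules

Let $V=\bigoplus_{n\ge0}V(n)$ be a vertex operator algebra with conformal vector $\mathbf c$. Assume that $C_2(V)=\operatorname{span}\{u_{-2}v\}$ has finite codimension. We do not assume $V(0)=\mathbb C\mathbf 1$. Put $V^{\le d}=\bigoplus_{n\le d}V(n)$.

A *module* always means a grading-restricted generalized module. Thus it is a direct sum of finite-dimensional generalized $L(0)$-eigenspaces $X_{[\lambda]}$, which vanish for $\operatorname{Re}\lambda\ll0$.

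On a $V^{\otimes m}$-module, let $Y_a$ denote the action of the $a$-th factor, and write

$$Y_a(z^{L(0)}u,z)=\sum_{l\in\mathbb Z}J^a_l(u)\,z^l. \tag{1}$$

Then $J_0^a(\mathbf c)=L_a(0)$, and $J_l^a(u)$ raises the $L_a(0)$-weight by $l$. In terms of the involution $\theta=e^{L(1)}(-1)^{L(0)}$ of $V$, the usual formula for the contragredient module $X'$ reads

$$J^a_l(\theta u)\big|_{X'}=\big(J^a_{-l}(u)\big|_X\big)^{\mathrm t}. \tag{2}$$

### Conformal blocks

Every Riemann surface, and every holomorphic family of Riemann surfaces, carries holomorphic vector bundles $\mathscr V^{\le d}$ with fibre $V^{\le d}$ [FB]. A coordinate $z$ on the surface trivializes them. If $\tilde z-\tilde z(y)=\alpha(z-z(y))$, the transition from $z$ to $\tilde z$ at $y$ is $\mathcal U(\alpha)$, where $\mathcal U$ is Huang's representation of the group of coordinate changes [H1].

We need only two values of $\mathcal U$. It sends $z\mapsto\lambda z$ to $\lambda^{L(0)}$, and it sends $\gamma(z)=-z/(1+z)$ to $\theta$. If two coordinates satisfy $\xi\varpi=q\neq 0$, the change from $\xi$ to $\varpi$ is $\alpha(z)=\varpi\,\gamma(z/\xi)$, so $\mathcal U(\alpha)=\varpi^{L(0)}\theta\,\xi^{-L(0)}$. Hence

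$$\xi^{L(0)}u\ \text{ in the }\xi\text{-trivialization}\quad=\quad\varpi^{L(0)}\theta u\ \text{ in the }\varpi\text{-trivialization}. \tag{3}$$

Let $C$ be a compact Riemann surface, possibly disconnected. Let $S=\{p_1,\dots,p_m\}$ be a set of points meeting every component, with local coordinates $z_a$, and let $X$ be a $V^{\otimes m}$-module. A meromorphic section $\sigma$ of $\mathscr V^{\le d}\otimes\omega_C$ with poles only in $S$ has the form $v_a(z_a)\,dz_a$ near $p_a$. It defines operators

$$\sigma_a=\operatorname{Res}_{z=0}Y_a(v_a(z),z)\,dz$$

on $X$. A linear functional $\phi$ on $X$ is a *conformal block* if

$$\sum_a\phi(\sigma_ax)=0\qquad\text{for all }d,\ \sigma\text{ and }x\in X. \tag{4}$$

We use the following classical form of Serre duality; see [FB, Chapter 9].

**Strong residue theorem.** *Let $E$ be a holomorphic vector bundle on $C$. Formal Laurent sections $e_a$ of $E$ at the points $p_a$ are the expansions of a unique meromorphic section with poles only in $S$ if and only if $\sum_a\operatorname{Res}_{p_a}\langle e_a,\sigma\rangle=0$ for every meromorphic section $\sigma$ of $E^*\otimes\omega_C$ with poles only in $S$.*

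Indeed, under the residue condition, Serre duality for $E(-kS)$ gives a section with the prescribed expansions modulo $z_a^k$. For large $k$ we have $H^0(C,E(-kS))=0$, so this section is unique and independent of $k$. The converse is the ordinary residue theorem.

Thus a conformal block $\phi$ and a vector $x$ determine a meromorphic section of $(\mathscr V^{\le d})^*$, with poles only in $S$, whose expansion at $p_a$ is

$$u\longmapsto\phi(Y_a(u,z_a)x).$$

We call it the *section attached to $x$*.

### Sewing

Let $\pi:\mathcal C\to B$ be a proper holomorphic submersion whose fibres $C_b$ are compact Riemann surfaces. Fix disjoint holomorphic sections

$$x_1,\dots,x_N\quad\text{(external points)},\qquad x_1',x_1'',\dots,x_R',x_R''\quad\text{(sewing points)},$$

with local coordinates $\eta_i,\xi_j,\varpi_j$ depending holomorphically on $b$. As in [GZ], assume:

- every component of every $C_b$ contains an external point;
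- the coordinate discs $\{|\xi_j|<r_j\}$ and $\{|\varpi_j|<\rho_j\}$ exist in every fibre, are pairwise disjoint, and contain no external point.

For $0<|q_j|<r_j\rho_j$, the sewn surface $C_{b,q}$ is obtained by removing the discs $\{|\xi_j|\le|q_j|/\rho_j\}$ and $\{|\varpi_j|\le|q_j|/r_j\}$ and gluing the remaining annuli by $\xi_j\varpi_j=q_j$. It retains the points $x_i$ and their coordinates.

Attach a $V^{\otimes N}$-module $W$ to the $x_i$, a $V^{\otimes R}$-module $M$ to the $x_j'$, and $M'$ to the $x_j''$. Let

$$\psi:W\otimes M\otimes M'\to\mathcal O(B)$$

be a linear map whose value $\psi_b$ at each $b$ is a conformal block on $C_b$.

Such maps are exactly the sections of the sheaf of conformal blocks in [GZ], which is defined by imposing (4) for sections $\sigma$ over open subsets of $B$. Those sections restrict to fibres. Conversely, each $\sigma$ on a fibre extends to nearby fibres by the base change theorem, since $H^1(C_b,\mathscr V^{\le d}\otimes\omega(kS))=0$ for $k\gg0$. This translation plays no further role.

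Identify $m\otimes m'\in M\otimes M'$ with the operator $\langle m',\cdot\rangle m$ on $M$. For $\lambda\in\mathbb C^R$, let $P_{[\lambda]}\in M\otimes M'$ be the projection onto the joint generalized eigenspace $M_{[\lambda]}$ of $L_1(0),\dots,L_R(0)$. The *sewing* of $\psi$ is the formal series

$$\mathcal S\psi(w)=\sum_{\lambda\in\mathbb C^R}\psi\big(w\otimes q_1^{L_1(0)}\cdots q_R^{L_R(0)}P_{[\lambda]}\big).$$

**Theorem** ([GZ, Theorem 4.9]).

1. *For each $w\in W$, the series $\mathcal S\psi(w)$ is a finite sum of terms $q^\kappa(\log q)^\nu F(b,q)$, with $\kappa\in\mathbb C^R$ and $\nu\in\mathbb N^R$. Here each $F$ is a power series in $q$ with coefficients in $\mathcal O(B)$, and it converges absolutely and uniformly on compact subsets of $B\times\{q:|q_j|<r_j\rho_j\text{ for all }j\}$.*
2. *For each $b\in B$, each $q$ with $0<|q_j|<r_j\rho_j$, and each choice of the $\log q_j$, the sum is a conformal block for $W$ on $C_{b,q}$.*

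Thus $\mathcal S\psi$ is a section of the sheaf of conformal blocks of the sewn family, over the product of $B$ and the universal cover of $\{0<|q_j|<r_j\rho_j\}$.

## 3. Algebraic preparation

### Standard reductions

Every module $X$ is finitely generated. Indeed, $V^{\otimes m}$ is $C_2$-cofinite. Its Zhu algebra [Z] is therefore finite-dimensional, because the defining relations have the form $u_{-2}v+(\text{lower weight})$. So there is a nonzero polynomial $g$ such that, in every module, $g(L(0))$ kills each vector that is killed by all weight-lowering modes. The quotient of $X$ by the submodule generated by $\bigoplus_{g(\lambda)=0}X_{[\lambda]}$ has no nonzero vector of this kind. Hence the quotient is zero.

The tensor factors of $V^{\otimes R}$ commute, and each can lower the weight of a generator of $M$ only by a bounded amount. So $M$ is a finite direct sum of submodules of the form

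$$\bigoplus_{n\in\mathbb N^R}M_{[\kappa+n]}.$$

Sewing is additive over these summands, so we assume that $M$ itself has this form. Put $P_n=P_{[\kappa+n]}$ for $n\in\mathbb Z^R$. Then $P_n=0$ unless $n\in\mathbb N^R$.

The nilpotent part $D_j$ of $L_j(0)$ commutes with all modes. By finite generation, it is nilpotent on all of $M$. So the set $\mathcal A$ of operators $D^\nu=D_1^{\nu_1}\cdots D_R^{\nu_R}$ is finite, and it is closed under multiplication by each $D_j$. We have

$$\mathcal S\psi(w)=q^\kappa\sum_\nu\frac{(\log q)^\nu}{\nu!}\sum_{n\in\mathbb N^R}\psi(w\otimes D^\nu P_n)\,q^n, \tag{5}$$

where the sum over $\nu$ is finite.

### A cofiniteness lemma

Fix any $d\ge2$ so large that $U:=V^{\le d}$ satisfies $V=U+C_2(V)$.

**Lemma 1.** *For every $k\in\mathbb N$, the subspace*

$$W_{>k}=\operatorname{span}\{J^i_l(u)w:\ 1\le i\le N,\ l>k,\ u\in U,\ w\in W\}$$

*contains all but finitely many of the weight spaces $W_{[\lambda]}$.*

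*Proof.* The subspace is graded, so it suffices to show that it has finite codimension.

Let $W^0$ be a finite-dimensional generating subspace of $W$. Let $F_m$ be the span of the vectors

$$J^{i_1}_{l_1}(v_1)\cdots J^{i_e}_{l_e}(v_e)w^0,$$

where $w^0\in W^0$ and the $v_a\in V$ are homogeneous with $\sum_a\operatorname{wt}v_a\le m$. This is an exhaustive increasing filtration with $F_{-1}=0$.

For homogeneous $v$, the coefficients of $Y_i(v,z)$ induce operators of degree $\operatorname{wt}v$ on $\operatorname{gr}W=\bigoplus_m F_m/F_{m-1}$. Write $\bar Y_i(v,z)$ for the resulting series, and extend it linearly in $v$. All these operators commute, by the commutator formula and the inequality $\operatorname{wt}(u_av)<\operatorname{wt}u+\operatorname{wt}v$ for $a\ge0$. Let $G$ be the commutative algebra they generate.

We have $\operatorname{gr}W=G\,W^0$, so an element of $G$ that kills $W^0$ is zero. Hence $\bar Y_i(v,z)\in G((z))$. The formulas $Y(u_{-1}v,z)={:}Y(u,z)Y(v,z){:}$ and $Y(u_{-2}v,z)={:}(\partial_zY(u,z))Y(v,z){:}$ give

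$$\bar Y_i(u_{-1}v,z)=\bar Y_i(u,z)\bar Y_i(v,z),\qquad \bar Y_i(u_{-2}v,z)=0.$$

The second equality holds because $\operatorname{wt}(u_{-2}v)>\operatorname{wt}u+\operatorname{wt}v$. Thus $\bar Y_i(V,z)=\bar Y_i(U,z)$ is a finite-dimensional subalgebra of $G((z))$.

Each element $y(z)=\sum y_lz^l$ of this subalgebra satisfies $\chi(y(z))=0$ for some nonzero complex polynomial $\chi$. For any prime ideal $\mathfrak p$ of $G$, the ring $(G/\mathfrak p)((z))$ is a domain, so $y(z)$ is congruent modulo $\mathfrak p$ to a complex root of $\chi$. Therefore $y_l\,\chi(y_l)$ lies in every prime ideal, and is nilpotent. In particular, each $y_l$ is algebraic over $\mathbb C$.

Let $u$ run over a homogeneous basis of $U$. The induced operators $\bar J^i_l(u)$ generate $G$, and only finitely many of those with $l\le k$ are nonzero. Let $I$ be the ideal generated by those with $l>k$. Then $G/I$ is generated by finitely many commuting algebraic elements, so it is finite-dimensional. Hence $\operatorname{gr}W/I\operatorname{gr}W$ is finite-dimensional.

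Lift a finite homogeneous spanning set of this quotient to $W$, and let $W^1$ be the span of the lifts. Then $F_m\subset W^1+W_{>k}+F_{m-1}$ for every $m$. By induction, $W=W^1+W_{>k}$. ∎

## 4. An estimate for meromorphic sections

Fix a compact set $K\subset B$ and a number $0<\tau<1$. For each marked point $p$, let $z_p$ be its coordinate. Choose radii $a_p>0$ as follows. At the sewing points, take any $a_{x_j'}<r_j$ and $a_{x_j''}<\rho_j$. At the external points, take radii so small that all the closed discs $\{|z_p|\le a_p\}$ exist and are pairwise disjoint over $K$. Put

$$\Sigma_b=C_b\setminus\bigcup_p\{|z_p|<a_p\}.$$

On the punctured discs at $x_i$, $x_j'$ and $x_j''$, we use the following frames of $\mathscr V^{\le d}$, written in the respective coordinate trivializations:

$$u\mapsto\eta_i^{L(0)}u,\qquad u\mapsto\xi_j^{L(0)}u,\qquad u\mapsto\varpi_j^{L(0)}\theta u\qquad(u\in U).$$

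Let $\Gamma_b$ be the space of meromorphic sections of $E=(\mathscr V^{\le d})^*$ on $C_b$ with poles only at marked points. In these frames, each $s\in\Gamma_b$ has Laurent expansions

$$s=\sum_l s[p,l]\,z_p^l,\qquad s[p,l]\in U^*.$$

Fix a Hermitian norm on $U$ and the dual norm on $U^*$. Using a partition of unity, choose a continuous Hermitian metric on $E$, over $\pi^{-1}(K)$ minus the marked points, that equals this norm in our frames on the punctured closed discs. Put $\|s\|=\max_{\Sigma_b}|s|$. Cauchy's inequality reads

$$|s[p,l]|\le a_p^{-l}\,\|s\|. \tag{6}$$

**Lemma 2.** *For every $\varepsilon>0$ there is an integer $k\ge1$ such that, for all $b\in K$ and $s\in\Gamma_b$,*

$$\|s\|\le k\sum_{p\ \mathrm{external}}\ \sum_{l\le k}|s[p,l]|\,(\tau a_p)^l\;+\;\varepsilon\sum_{p\ \mathrm{sewing}}\ \sum_{l<0}|s[p,l]|\,(\tau a_p)^l.$$

*Proof.* Suppose not. Then for each $k$ there are $b_k\in K$ and $s^{(k)}\in\Gamma_{b_k}$ such that $\|s^{(k)}\|=1$ and the right side is less than $1$. Passing to a subsequence, assume $b_k\to b$.

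At every marked point $p$, the polar part of $s^{(k)}$ is bounded by $c=\max(1,1/\varepsilon)$ on $|z_p|\ge\tau a_p$. The regular part is therefore bounded by $1+c$ on the circle $|z_p|=a_p$, and hence inside it. So $|s^{(k)}|\le1+2c$ outside the smaller discs $\{|z_p|\le\tau a_p\}$.

Cover

$$\Omega=C_b\setminus\bigcup_p\{|z_p|\le\tau a_p\}$$

by countably many small product charts of the submersion $\pi$ in which $E$ is trivial. In each chart, the $s^{(k)}$ with $k$ large are uniformly bounded holomorphic functions on a fixed disc. By Montel's theorem and a diagonal argument, a subsequence converges locally uniformly in every chart. The transition functions are continuous in the base variable, so the limits form a holomorphic section $s$ of $E$ on $\Omega$.

Choose $y_k\in\Sigma_{b_k}$ with $|s^{(k)}(y_k)|=1$. Since $\pi$ is proper, these points accumulate at some $y\in\Sigma_b\subset\Omega$. Then $|s(y)|=1$.

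On the other hand, for each external point $p$ and each fixed $l$, we have $|s^{(k)}[p,l]|(\tau a_p)^l<1/k$ once $k\ge l$. So all Laurent coefficients of $s$ on the annulus $\tau a_p<|z_p|<a_p$ vanish. Removing disjoint closed discs does not disconnect a connected surface, so every component of $\Omega$ contains such an annulus. The identity theorem gives $s=0$, a contradiction. ∎

## 5. Convergence

### Three identities

For $b\in K$, $w\in W$, $A\in\mathcal A$ and $n\in\mathbb Z^R$, put

$$f_n^A(w)=\psi_b(w\otimes AP_n),$$

and let $s_n^A(w)\in\Gamma_b$ be the section attached to $w\otimes AP_n$. We omit $A$ and $w$ from the notation when they are fixed. At an external point, (1) gives

$$s_n(w)[x_i,l](u)=f_n\big(J^i_l(u)w\big). \tag{7}$$

On $M\otimes M'$, viewed as a space of operators, $J\otimes1$ is left multiplication by $J$, and $1\otimes J^{\mathrm t}$ is right multiplication by $J$. So (1) and (2) give

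$$s_n[x_j',l](u)=\psi_b\big(w\otimes J^j_l(u)AP_n\big),\qquad s_n[x_j'',l](u)=\psi_b\big(w\otimes AP_nJ^j_{-l}(u)\big).$$

Let $e_j$ be the $j$-th unit vector of $\mathbb Z^R$. Since $J^j_l(u)AP_n=AP_{n+le_j}J^j_l(u)$, we obtain, for all $n\in\mathbb Z^R$ and $l\in\mathbb Z$,

$$s_n[p,-l]=s_{n-le_j}[\bar p,l]\qquad\text{whenever }\{p,\bar p\}=\{x_j',x_j''\}. \tag{8}$$

Finally, $L_j(0)P_n=(\kappa_j+n_j+D_j)P_n$ gives

$$s_n^A(w)[x_j',0](\mathbf c)=(\kappa_j+n_j)f_n^A(w)+f_n^{D_jA}(w). \tag{9}$$

### The largest term

Put $t_j=\tau^2a_{x_j'}a_{x_j''}$ and $t^n=\prod_jt_j^{n_j}$.

**Proposition 3.** *For each $w\in W$, the numbers $t^n|f_n^A(w)|$ and $t^n\|s_n^A(w)\|$ are bounded uniformly in $n\in\mathbb N^R$, $A\in\mathcal A$ and $b\in K$.*

*Proof.* For $b\in K$ and a cutoff $h\in\mathbb N$, define two seminorms on $W$:

$$\mu(w)=\max_{A,n}\,t^n|f_n^A(w)|,\qquad Q(w)=\max_{A,n}\,t^n\|s_n^A(w)\|.$$

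The maxima run over the finite set of $A\in\mathcal A$ and $n\in\{0,\dots,h\}^R$. We write $\lesssim$ for an inequality up to a constant factor that is **independent of $b$ and $h$**. The constant may depend on the vectors and modes involved.

Choose $\varepsilon>0$ with $2R\varepsilon\tau/(1-\tau)\le\frac12$, and take $k$ from Lemma 2. Note that $k$ does not depend on $w$.

*Step 1: absorbing the sewing points.* Let $\{p,\bar p\}=\{x_j',x_j''\}$, let $l>0$, and let $n\in\{0,\dots,h\}^R$. By (8) and (6),

$$t^n\,|s_n[p,-l]|\,(\tau a_p)^{-l}\;\le\; t^n(\tau a_pa_{\bar p})^{-l}\|s_{n-le_j}\|\;=\;\tau^l\,t^{n-le_j}\|s_{n-le_j}\|\;\le\;\tau^lQ(w).$$

Apply Lemma 2 to $t^ns_n^A(w)$. By this inequality, the sewing points contribute at most

$$2R\varepsilon\sum_{l>0}\tau^l\,Q(w)\le\tfrac12Q(w).$$

The coefficients at the external points are given by (7). Take the maximum over $A$ and $n$, and move $\frac12Q(w)$ to the left. This gives

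$$Q(w)\lesssim\sum_{i}\ \sum_{u}\ \sum_{l\le k}\mu\big(J^i_l(u)w\big), \tag{10}$$

where $u$ runs over a fixed basis of $U$. The sum is finite, because $J_l^i(u)w=0$ for $l\ll0$.

*Step 2: reduction to finitely many vectors.* By Lemma 1, there is a nonempty finite set $\mathcal F\subset W$ whose span contains every weight space not contained in $W_{>k}$. Put $\mu^*=\max_{w\in\mathcal F}\mu(w)$. We claim that, for every $w\in W$,

$$\mu(w)\lesssim\mu^*\qquad\text{and}\qquad Q(w)\lesssim\mu^*. \tag{11}$$

By (10), it suffices to prove the first inequality. We do so for $w\in W_{[\lambda]}$ by induction on $\lfloor\operatorname{Re}\lambda\rfloor$, which is bounded below.

The inequality is clear if $w$ lies in the span of $\mathcal F$. Otherwise $w$ is a finite sum of vectors $J^{i'}_{l'}(u')w'$ with $l'>k$, $u'\in U$ and $w'\in W_{[\lambda-l']}$. By (7), (6) and (10),

$$\mu\big(J^{i'}_{l'}(u')w'\big)\lesssim Q(w')\lesssim\sum_i\sum_u\sum_{l\le k}\mu\big(J^i_l(u)w'\big).$$

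The vectors on the right have weights $\lambda-l'+l$, whose real parts are at most $\operatorname{Re}\lambda-1$. The induction hypothesis applies to them, and (11) follows.

*Step 3: the largest term has bounded index.* Choose $w\in\mathcal F$, $A$ and $n$ attaining the maximum, so that $\mu^*=t^n|f_n^A(w)|$. Multiply (9) by $t^n$ and use (6) and (11). For each $j$ we get

$$n_j\,\mu^*\;\le\;|\mathbf c|\,Q(w)+(|\kappa_j|+1)\,\mu^*\;\le\; C_0\,\mu^*.$$

The constant $C_0$ is independent of $b$ and $h$, because $\mathcal F$ is finite. So either $\mu^*=0$, or $n_j\le C_0$ for all $j$. In both cases,

$$\mu^*\le\max\big\{t^n|f_n^A(w)|:\ b\in K,\ w\in\mathcal F,\ A\in\mathcal A,\ 0\le n_j\le C_0\big\}.$$

The right side is the maximum of finitely many continuous functions on $K$. It is finite and does not depend on $h$. Together with (11), this proves the proposition. ∎

**Proof of part 1 of the Theorem.** By Proposition 3 and comparison with a geometric series, each power series in (5) converges absolutely and uniformly for $b\in K$ and $q$ in any compact subset of $\{|q_j|<t_j\}$. The compact set $K$ was arbitrary. Taking $\tau$, $a_{x_j'}$ and $a_{x_j''}$ close to $1$, $r_j$ and $\rho_j$ makes $t_j$ as close to $r_j\rho_j$ as we like. ∎

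## 6. The sum is a conformal block

**Proof of part 2 of the Theorem.** Fix $b$, $q$, the logarithms, and $w\in W$. Let $\sigma$ be a meromorphic section of $\mathscr V^{\le d}\otimes\omega$ on $C_{b,q}$ with poles only at the $x_i$. We may enlarge $d$ so that §§3–5 apply. Take $K=\{b\}$, and choose $\tau$ and the radii so that $|q_j|<t_j$. Then $\Sigma_b$ avoids the discs removed in sewing, so $\sigma$ pulls back to a holomorphic section near $\Sigma_b$.

The operator $A=q^\kappa\exp\big(\sum_jD_j\log q_j\big)$ is a linear combination of elements of $\mathcal A$. Define $f_n$ and $s_n$ using this $A$. Then $\mathcal S\psi(w)=\sum_nq^nf_n(w)$, and (7) and (8) still hold by linearity.

By Proposition 3, the series $s=\sum_nq^ns_n$ converges uniformly on $\Sigma_b$. Write $s[p,l]$ for its Fourier–Laurent coefficients on the circle $|z_p|=a_p$. Multiplying (8) by $q^n$ and summing over $n\in\mathbb Z^R$ gives

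$$s[x_j',-l]=q_j^l\,s[x_j'',l]. \tag{12}$$

Apply Cauchy's theorem on $\Sigma_b$ to each $\langle s_n,\sigma\rangle$ and sum. This gives $\sum_pI_p=0$, where

$$I_p=\frac1{2\pi i}\oint_{|z_p|=a_p}\langle s,\sigma\rangle.$$

Expand $\sigma$ in a Laurent series on the $j$-th glued annulus. By (3) and $\xi_j\varpi_j=q_j$, its expressions in the two trivializations are

$$\sum_l\big(\xi_j^{L(0)}u_l\big)\,\xi_j^l\,\frac{d\xi_j}{\xi_j}\qquad\text{and}\qquad-\sum_l\big(\varpi_j^{L(0)}\theta u_l\big)\,q_j^l\varpi_j^{-l}\,\frac{d\varpi_j}{\varpi_j},$$

with the same $u_l\in U$. These series converge uniformly on the respective circles. So (12) gives

$$I_{x_j'}=\sum_ls[x_j',-l](u_l)=\sum_lq_j^l\,s[x_j'',l](u_l)=-I_{x_j''}.$$

The sewing points therefore cancel in pairs. At the external points, (7) gives

$$I_{x_i}=\sum_nq^nf_n(\sigma_iw)=\mathcal S\psi(\sigma_iw).$$

Hence $\sum_i\mathcal S\psi(\sigma_iw)=0$, which is (4). ∎

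## 7. Pseudo-$q$-traces

In [GZ, Theorem 4.13], the convergence of pseudo-$q$-traces is deduced from the Theorem by adding an auxiliary sphere and extra marked points. Our proof applies to them directly, for any $R$.

Let $\Lambda$ be a subalgebra of $\operatorname{End}_{V^{\otimes R}}(M)$. Let $\mathcal E\subset M\otimes M'$ be the algebra of operators commuting with $\Lambda$. Let $\operatorname{Tr}$ be a linear functional on $\mathcal E$ with $\operatorname{Tr}(T_1T_2)=\operatorname{Tr}(T_2T_1)$, for example a pseudo-trace. Define $\Phi=\Phi_b(w):M\to\prod_\lambda M_{[\lambda]}$ by

$$\langle\Phi m,m'\rangle=\psi_b(w\otimes m\otimes m').$$

**Corollary 4.** *Suppose that $P_{[\lambda]}\Phi_b(w)P_{[\lambda']}\in\mathcal E$ for all $\lambda,\lambda',b,w$. Then both parts of the Theorem hold for the series*

$$\sum_\lambda\operatorname{Tr}\big(q_1^{L_1(0)}\cdots q_R^{L_R(0)}P_{[\lambda]}\Phi_b(w)P_{[\lambda]}\big).$$

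*Proof.* As before, treat one $\kappa$ at a time. Let $\operatorname{tr}$ be the ordinary trace, so that $\psi_b(w\otimes T)=\operatorname{tr}(T\Phi)$ for $T\in M\otimes M'$. By linear algebra, there are $T_n\in\operatorname{End}(M_{[\kappa+n]})$ such that $\operatorname{Tr}(T)=\operatorname{tr}(T_nT)$ for all $T\in P_n\mathcal EP_n$.

Define $f_n^A$ and $s_n^A$ using $w\otimes T_nA$ in place of $w\otimes AP_n$. Then $f_n^A(w)=\operatorname{Tr}(P_nA\Phi P_n)$, identity (7) is unchanged, and

$$s_n[x_j',l](u)=\operatorname{Tr}\big(P_nA\Phi J^j_l(u)P_n\big),\qquad s_n[x_j'',l](u)=\operatorname{Tr}\big(P_nJ^j_{-l}(u)A\Phi P_n\big).$$

The operators $J^j_l(u)P_n$ lie in $\mathcal E$, so the symmetry of $\operatorname{Tr}$ gives (8) and (9). The proofs of Proposition 3 and of the Theorem used only (7)–(9), linearity in $w$ and $A$, and the holomorphy of $f_n^A(w)$ in $b$. They therefore apply unchanged. ∎
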